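\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\id}{\operatorname{id}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\reg}[1]{\mathsf{r}\,#1}
\newcommand{\sing}[1]{\mathsf{s}\,#1}
\newcommand{\sm}[1]{{#1}^{\mathsf{s}}}
\newcommand{\rmap}[1]{{#1}^{\mathsf{r}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=(\alph*),leftmargin=30pt}

\begin{document}

\title{\bf Polynomial-time zigzag normalisation\\for shared diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terms of an associative $n$-category are compared by normalising them, and Heidemann, Reutter and Vicary gave a recursive algorithm for doing so. In practice terms are stored with sharing. We show that their normal forms can then be superpolynomially larger, so that no algorithm which writes out the normal form is efficient.

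We give an algorithm which avoids this. For globular diagrams stored together with their diagonal maps, it provides random access to the normal form after cubic time, and decides equality of normal forms in quartic time, uniformly in the dimension. It rests on a Helly property: the surroundings of a subdiagram can be examined two maps at a time. Both hypotheses matter. Equality of normal forms is coNP-complete if the diagonals are not stored, and PSPACE-complete without globularity.
\end{abstract}

\section{Introduction}

\subsection{Overview}

\paragraph{Motivation.}
A morphism in an associative $n$-category~\cite{Dorn} is an $n$-dimensional string diagram, which can be encoded as an iterated zigzag~\cite{RV}. Units are made strict by identifying diagrams that differ only by redundant identities. Heidemann, Reutter and Vicary~\cite{HRV} characterised the resulting normal form $NT$ of a diagram $T$ by a universal property, and their main theorem is a recursive algorithm which computes it.

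The difficulty is that some identities are \emph{essential}: their surroundings prevent their removal. The algorithm of~\cite{HRV} therefore normalises each subdiagram relative to a \emph{sink}, a family of incoming maps which records those surroundings. No bound on its cost is given there.

\paragraph{Sharing.}
Diagrams typically grow exponentially with their dimension, and the proof assistant \emph{homotopy.io} copes with this by storing each distinct subdiagram once~\cite{hio}. We therefore measure a diagram by its size $s$ with sharing, and treat the dimension as part of the input.

Sharing interacts badly with sinks. A subdiagram which is stored once may occur in exponentially many surroundings, and normalise differently in each. Example~\ref{ex:blowup} gives globular diagrams of size $O(m^2)$ whose normal forms have at least $2^m-1$ distinct subdiagrams. On these the algorithm of~\cite{HRV} takes time $2^{\Omega(\sqrt s)}$, however it is memoised.

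\paragraph{Our Contribution.}
We show that globular diagrams, the only ones admitted by the proof assistant, can nevertheless be normalised implicitly in polynomial time. We call a shared presentation \emph{full} if each zigzag map stores its diagonals as well as its slices (Definition~\ref{def:presentation}).

Given a full presentation of a globular diagram with labels in any category, Theorem~\ref{thm:normalise} builds in time $O(s^3)$ a structure in which $NT$ can be traversed in time $O(s)$ per step. The new ingredient is that globular sinks are controlled by their subsinks with at most two elements (Propositions~\ref{prop:preserve} and~\ref{prop:helly}). There are exponentially many sinks, but only polynomially many pairs.

We then settle the complexity of the \emph{word problem}, which asks whether two $n$-diagrams have the same normal form (Theorems~\ref{thm:word}, \ref{thm:conp} and~\ref{thm:pspace}):
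\begin{center}
\begin{tabular}{l|cc}
 & full presentations & all presentations\\ \hline
globular diagrams & time $O(s^4)$ & coNP-complete\\
all diagrams & PSPACE-complete & PSPACE-complete
\end{tabular}
\end{center}
Implicit output cannot be avoided even when the normal form is small. Unless $\mathrm P=\mathrm{NP}$, no algorithm writes out $NT$ in time polynomial in the shared sizes of $T$ and $NT$ together (Example~\ref{ex:normal}). All the lower bounds for globular diagrams hold for diagrams which type check over a signature with one $0$-cell and two $2$-cells.

Our gain comes from sharing, and we claim no speed-up on diagrams without repetition. The implementation in~\cite{hio} also omits the unchanged parts of each map. That sparse encoding can be smaller than ours, and our polynomial bounds are not in terms of its size.

\subsection{Related work}

Normal forms were first constructed by Dorn~\cite{Dorn}, by collapsing one level at a time. The pruning procedure of Section~\ref{sec:general} is that idea in the language of zigzags. Dorn and Douglas~\cite{DD} use the corresponding normal forms of trusses to decide framed stratified homeomorphism. We rely on the results of~\cite{HRV} recalled in Proposition~\ref{prop:hrv}, and we also take from that paper the observation that the regular objects of a globular diagram normalise independently of their surroundings. We know of no earlier complexity results for this normalisation.

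Polynomial algorithms are known for other equivalences of diagrams, such as planar string diagrams up to interchange~\cite{DV} and isomorphism of shapes in diagrammatic sets~\cite{HK}. Comparing normal forms without decompression is a familiar theme for trees; see for example~\cite{LMP}. Our description of $NT$ resembles the subset construction for automata~\cite{RS}. In our PSPACE reduction, collisions in one dimension create heights in the next, as they do in cylindrical algebraic decomposition~\cite{DH}.

\subsection{Notation}

We write $gf$ for $g\circ f$, and $\N$ for the poset of natural numbers. Running times refer to a random access machine with logarithmic word size. Hardness is under polynomial-time many-one reductions.

\section{The zigzag construction}

We follow the conventions of~\cite{HRV}.

\begin{definition}
A \emph{zigzag} $X$ of length $m$ in a category $\C$ is a diagram
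\[X(\reg0)\to X(\sing0)\leftarrow X(\reg1)\to\cdots\leftarrow X(\reg m).\]
Its arrows are its \emph{legs}, and the symbols $\reg i$ and $\sing j$ are its regular and singular \emph{heights}. A \emph{map} $f:X\to Y$ has a monotone \emph{singular map} $\sm f$ between the singular heights, which determines $\rmap f(i)=\#\{j:\sm f(j)<i\}$. It also has \emph{slices}
\[f(\reg i):X(\reg{\rmap f(i)})\to Y(\reg i),\qquad f(\sing j):X(\sing j)\to Y(\sing{\sm f(j)}),\]
which together with the legs of $X$ and $Y$ form a commutative diagram.
\end{definition}

This gives a category $Z(\C)$, and by iteration $Z^n(\C)$. An \emph{$n$-diagram} is an object of $Z^n(\N)$. We call the image of $\sm f$ the \emph{singular image} of $f$.

If the diagram defining $f$ has a path from $X(a)$ to $Y(b)$, we call its composite the \emph{component} $f_{a,b}$. The components are the slices and the \emph{diagonals} $X(\reg j)\to Y(\sing i)$ for $\rmap f(i)\le j\le\rmap f(i+1)$. Each diagonal is a composite of one leg and one slice. Stacking the diagrams of $f$ and $g$ gives
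\begin{equation}\label{eq:components}
g_{b,c}\,f_{a,b}=(gf)_{a,c}
\end{equation}
whenever the left side is defined.

Everything in $Z^0(\C)$ is \emph{globular}. In positive dimension, a map is globular if its regular slices are invertible and its singular slices are globular, and an object is globular if its objects and legs are. We only consider globular maps between globular objects. Their components are again globular.

\begin{definition}\label{def:presentation}
A \emph{presentation} is a finite collection of objects and maps in the categories $Z^k(\C)$ which contains the source, target and slices of each of its maps, and the identity and legs of each of its objects. It is \emph{full} if it also contains the diagonals of each of its maps, and \emph{globular} if all its members are.

Each member is stored as a record of pointers to these constituents. The record of a map also lists its singular map or, in dimension $0$, says whether it is invertible. The \emph{size} $s$ is the total number of entries.
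\end{definition}

We write $|f|$ for the size of the record of $f$. It exceeds the sum of the lengths of the source and target of $f$.

\section{Degeneracy Maps}

The \emph{degeneracies} of $Z^0(\C)$ are the isomorphisms. In higher dimensions they are generated by \emph{simple} degeneracies, which up to isomorphism insert identity cospans, and \emph{parallel} degeneracies, whose singular map is the identity and whose slices are degeneracies. A \emph{sink} is an object with a finite family of maps into it. We use the following results from~\cite[Lemmas 6--8, 10, 12, Propositions 16, 19]{HRV}.

\begin{proposition}[Heidemann, Reutter, Vicary]\label{prop:hrv}
The following hold in $Z^n(\C)$.
\begin{enumerate}
\item Degeneracies are monic and include the isomorphisms. If $d$ and $de$ are degeneracies, so is $e$. Each degeneracy is a simple one followed by a parallel one, uniquely up to isomorphism. A map factors through a simple degeneracy $d$ with the same target if its singular image lies in that of $d$.
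\item Every sink $(u_i:A_i\to B)$ factors through a least degeneracy into $B$, its \emph{relative normalisation}. For $n\ge1$ this is computed in three steps. First normalise each $B(\reg h)$ relative to the slices $u_i(\reg h)$. Then normalise each $B(\sing h)$ relative to the singular slices of the $u_i$ that land there and the two legs, restricted to the new regular objects. Finally delete each cospan that now consists of isomorphisms and lies outside the singular images of all the $u_i$.
\end{enumerate}
\end{proposition}

The empty sink gives the \emph{normalising map} $\nu_B:NB\to B$, whose subscript we often omit. We call $B$ \emph{normal} if $\nu_B$ is invertible. Degeneracies are compared as subobjects, so equations between them are understood up to isomorphism of their sources.

Suppose $d:Q\to D$ has an injective singular map. For a height $b$ of $D$, let $d_b$ be the slice of $d$ landing at $b$ if there is one, and otherwise the unique diagonal landing at $b$.

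\begin{lemma}\label{lem:factor}
\leavevmode
\begin{enumerate}
\item A map $d$ is a degeneracy if and only if $\sm d$ is injective and every $d_b$ is a degeneracy.
\item A map $u$ factors through a degeneracy $d$ if and only if its singular image lies in that of $d$, and each slice of $u$ landing at a height $b$ factors through $d_b$. In that case each component landing at $b$ factors through $d_b$.
\item If $d:Q\to D$ is a degeneracy and a sink $(v_i)$ into $Q$ has relative normalisation $p$, then $(dv_i)$ has relative normalisation $dp$. In particular $\nu_D=d\nu_Q$, and $ND$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\sm d$ is injective, $d$ is an insertion of identity cospans followed by a map $d'$ with identity singular map and slices $d_b$. So (a) follows from the decomposition in Proposition~\ref{prop:hrv}(a). For (b), the $d_b$ are monic, so $u$ factors through $d'$ exactly when its slices factor, and then its components do too. It factors further through the insertion exactly when the condition on singular images holds.

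For (c), the relative normalisation of $(dv_i)$ is contained in $dp$, so it has the form $dpe$ with $e$ a degeneracy. Since $d$ is monic the $v_i$ factor through $pe$, and so $e$ is invertible.
\end{proof}

\section{Globular Sinks}

For a sink $S=(f_i:A_i\to B)_{i\in I}$, let $p_S:P_S\to B$ be the relative normalisation of the maps $f_i\nu:NA_i\to B$. Write $f_i\nu=p_S\bar f_i$. The \emph{normal form} of $S$ is the sink
\[NS=(\bar f_i:NA_i\to P_S)_{i\in I}.\]
We obtain $S^+$, indexed by $I^+=I\sqcup\{\bullet\}$, by adjoining $f_\bullet=\id_B$. Since $\nu_B$ factors through every degeneracy into $B$, this leaves $p_S$ unchanged, and $\bar f_\bullet=\nu_{P_S}$.

The two legs of a zigzag $X$ at a singular height $z$ form a sink $c_z(X)$. We call $z$ \emph{active} unless both maps of $Nc_z(X)$ are invertible. This depends only on $X$. By Proposition~\ref{prop:hrv}(b), the singular image of $\nu_X$ is the set of active heights, its regular slices are normalising maps, and its singular slices are the maps $p_{c_z(X)}$.

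The sinks in Proposition~\ref{prop:hrv}(b) involve the results of earlier recursive calls. Our first aim is to replace them by sinks made of components of the input.

\begin{definition}
Let $S$ be a sink of positive dimension. A \emph{mark} of $S$ is a pair $(i,z)$ with $i\in I^+$ and $z$ an active height of $A_i$. Its \emph{position} is $\sm{f_i}(z)$, and $H(S)$ is the set of positions. For $h\in H(S)$, the \emph{derived sink} $S_h$ into $B(\sing h)$ consists of the two legs $c_h(B)$ and, for each mark $(i,z)$ at position $h$, the three maps
\[f_i(\sing z)\,e,\qquad e\in c_z(A_i)^+.\]
\end{definition}

These three maps are a singular slice and two diagonals of $f_i$. So if $S$ is stored in a full presentation, then so is $S_h$.

\begin{proposition}\label{prop:derived}
Let $S$ be a globular sink in $Z^n(\C)$.
\begin{enumerate}
\item For $n\ge1$, the singular image of $p_S$ is $H(S)$, its regular slices are normalising maps, and its singular slices are the maps $p_{S_h}$.
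\item Let $g:B\to D$ be a map and $d$ a degeneracy into $D$. If $gf_i\nu$ factors through $d$ for all $i\in I^+$, then so does $gp_S$.
\item The maps $\bar f_i$, $i\in I^+$, are jointly epic.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $n$. For $n=0$, both $p_S$ and $\bar f_\bullet$ are invertible, which gives (b) and (c). Let $n\ge1$.

(a) Apply Proposition~\ref{prop:hrv}(b) to the maps $f_i\nu$, $i\in I$. By globularity their regular slices are normalising maps, so the first step normalises each $B(\reg h)$ absolutely. In the second step, the sink at $h$ consists of the maps $\ell\nu$ for $\ell\in c_h(B)$, and the maps $f_i(\sing z)\,p_{c_z(A_i)}$ for the marks $(i,z)$ at $h$ with $i\in I$. If there is such a mark, $h$ is retained in the third step. If there is none, $h$ is retained exactly when it is active in $B$. So the retained heights are $H(S)$.

By (b) in dimension $n-1$, the map $f_i(\sing z)\,p_{c_z(A_i)}$ factors through a given degeneracy if and only if the three maps $f_i(\sing z)\,e\nu$ do. A mark $(\bullet,h)$ imposes no further condition. Hence the slice at $h$ is $p_{S_h}$.

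Before continuing, we observe that for $h\in H(S)$:
\begin{itemize}
\item[$(*)$] if $u\in S_h^+$, then $\bar u$ factors through a component of some $\bar f_i$, $i\in I^+$, which lands at the height of $P_S$ corresponding to $h$.
\end{itemize}
Indeed, let $\sigma$ be the singular slice of $\bar f_i$ at a mark $(i,z)$. Then $p_{S_h}\sigma=f_i(\sing z)\,p_{c_z(A_i)}$, and as $p_{S_h}$ is monic,
\begin{equation}\label{eq:sigma}
\overline{f_i(\sing z)\,e}=\sigma\bar e\qquad\text{for }e\in c_z(A_i)^+.
\end{equation}
If $u$ is a leg of $B$, then $\bar u$ is a leg of $P_S$. Up to isomorphism this is a diagonal of $\bar f_\bullet$, whose regular slices are invertible by (a). If $u=\id$, then $\bar u$ is a normalising map, so it factors through the degeneracy $(\bar f_\bullet)_b$ at the relevant height $b$. This proves $(*)$.

(b) We check the conditions of Lemma~\ref{lem:factor}(b). The singular image of $gp_S$ is the union of those of the $gf_i\nu$, and its regular slices are those of $g\nu_B$. Its singular slices are the maps $g(\sing h)\,p_{S_h}$. Let $b$ be the height at which such a slice lands. By $(*)$ and~\eqref{eq:components}, for each $u\in S_h^+$ the map $g(\sing h)\,u\nu$ factors through a component of some $gf_i\nu$ landing at $b$, and hence through $d_b$. By induction, $g(\sing h)\,p_{S_h}$ factors through $d_b$.

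(c) Suppose $v\bar f_i=w\bar f_i$ for all $i\in I^+$. The singular images of the $\bar f_i$ cover $P_S$, so $\sm v=\sm w$. The regular slices of $v$ and $w$ agree because those of $\bar f_\bullet$ are invertible. By $(*)$ their singular slices at $h$ agree after composition with each $\bar u$, so they agree by induction.
\end{proof}

For $J\subseteq I$ we write $S|_J$ for the corresponding subsink. We call a sink \emph{small} if it has at most two elements.

\begin{lemma}\label{lem:pairs}
If $h\in H(S)$, every small subsink of $S_h$ is a subsink of $(S|_J)_h$ for some $J$ with $|J|\le2$ and $h\in H(S|_J)$.
\end{lemma}
\begin{proof}
For each member of the subsink which is not one of the two legs, choose the mark that contributes it. If no mark has been chosen, choose any mark at $h$. Let $J$ consist of the indices of the chosen marks, other than $\bullet$.
\end{proof}

\section{Computing Normalisation}

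\paragraph{Detecting Active Heights.}
By Proposition~\ref{prop:derived}(a), it remains to find the active heights of the stored objects. Given a sink $S$ into $B$, we say that a map $g:B\to D$ \emph{preserves} $S$ if $gp_S$ is a degeneracy.

\begin{lemma}\label{lem:active}
A singular height $z$ of $X$ is inactive if and only if both legs at $z$ preserve the empty sink.
\end{lemma}
\begin{proof}
For a leg $\ell$ we have $\ell\nu=p_{c_z(X)}\bar\ell$, which is a degeneracy if $\bar\ell$ is invertible. Conversely, if both maps $\ell\nu$ are degeneracies, then by Lemma~\ref{lem:factor}(c) both are normalising maps of $X(\sing z)$. Then so is $p_{c_z(X)}$, and both maps $\bar\ell$ are invertible.
\end{proof}

In dimension $0$, a map preserves a sink exactly when it is invertible. For globular $S$ and $g:B\to D$ of positive dimension, Lemma~\ref{lem:factor}(a) and Proposition~\ref{prop:derived}(a) show that $g$ preserves $S$ if and only if:
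\begin{enumerate}[label=(P\arabic*),leftmargin=40pt]
\item $\sm g$ is injective on $H(S)$;
\item $g(\sing h)$ preserves $S_h$ for each $h\in H(S)$;
\item at each singular height of $D$ outside $\sm g(H(S))$, the first leg preserves the empty sink.
\end{enumerate}
Here we use that the regular slices of $gp_S$ are normalising maps, so that its diagonal at a height in (P3) is $\ell\nu$ for the first leg $\ell$.

\begin{proposition}\label{prop:preserve}
A globular map preserves a globular sink if and only if it preserves every small subsink.
\end{proposition}
\begin{proof}
The map $p_{S|_J}$ is $p_S$ precomposed with a degeneracy, so preservation passes to subsinks. For the converse we use induction on the dimension, the case $0$ being clear. A failure of (P1) involves only two marks, so it occurs in a small subsink. Condition (P3) for the empty subsink implies (P3) for $S$. By Lemma~\ref{lem:pairs} and (P2) for the small subsinks of $S$, the slice $g(\sing h)$ preserves all small subsinks of $S_h$. So (P2) holds by induction.
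\end{proof}

\paragraph{The Normalisation Algorithm.}
By \emph{traversing} a normal form we mean passing from a subdiagram to one of its objects or legs, or from a map to one of its singular slices. At a subdiagram we learn which heights of the original are retained, or in dimension $0$ its label. At a map we learn its singular map.

\begin{theorem}\label{thm:normalise}
Let $\C$ be any category. A full globular presentation of size $s$ can be preprocessed in time $O(s^3)$ so that $NT$ can be traversed in time $O(s)$ per step, for every stored object $T$. The same holds for $P_S$, for every set $S$ of stored maps with a common target. In particular, any entry of the normal form of a stored $n$-diagram can then be read in time $O(ns)$.
\end{theorem}
\begin{proof}
We tabulate whether $g$ preserves $S$, for every stored map $g$ and every small sink $S$ of stored maps into its source. We proceed by increasing dimension, and then by increasing number of elements of $S$. In dimension $0$ the answer is in the record of $g$. The table in dimension $k-1$ gives the active heights in dimension $k$, by Lemma~\ref{lem:active}. It also lets us test (P1)--(P3), using Proposition~\ref{prop:preserve} for (P2).

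An entry with $S$ empty costs $O(|g|^2)$, and one with $S=(f)$ costs $O(|f|^2+|g|)$. For $S=(f_1,f_2)$ we first look up $(f_1)$ and $(f_2)$. It remains only to examine pairs consisting of a mark of $f_1$ and a mark of $f_2$, which costs $O(|f_1||f_2|)$. The total is $O(s^3)$.

We represent each subdiagram of the normal form as $P_S$, where $S$ is a set of stored maps into a stored object $B$, starting from the empty sink on $T$. By Proposition~\ref{prop:derived}(a) it retains the heights $H(S)$, its regular objects are represented by empty sinks, and its singular objects by the sinks $S_h$. Repeated maps can be discarded, so a step scans each record a bounded number of times.

We represent a map $u:P_S\to P_R$ by a triple $(S,g,R)$, with $g$ stored and $p_Ru=gp_S$. The legs of $P_S$ are the triples $(\emptyset,\ell,S_h)$ for $\ell\in c_h(B)$. The singular map of $(S,g,R)$ is the restriction of $\sm g$ to $H(S)\to H(R)$, its regular slices are invertible, and its singular slices are the triples $(S_h,g(\sing h),R_{\sm g(h)})$.
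\end{proof}

\section{Comparing Normal Forms}

From now on $\C=\N$. By induction on $n$, every isomorphism of $Z^n(\N)$ is an identity, so normal forms are unique. For sinks with the same index set we write $S\sim S'$ if $NS=NS'$. Objects are regarded as empty sinks.

The zigzag $NX$ starts at $N(X(\reg0))$ and consists of the cospans $Nc_z(X)$ for active $z$. Hence:
\begin{itemize}
\item[$(\dagger)$] $X\sim X'$ if and only if $X(\reg0)\sim X'(\reg0)$ and there is an order-preserving bijection $z\mapsto z'$ of active heights with $c_z(X)\sim c_{z'}(X')$.
\end{itemize}

\begin{lemma}\label{lem:compare}
Globular sinks $S,S'$ of positive dimension satisfy $S\sim S'$ if and only if:
\begin{enumerate}[label=(E\arabic*),leftmargin=40pt]
\item $A_i\sim A_i'$ for all $i\in I^+$, so that their marks correspond by $(\dagger)$;
\item the positions of any two marks of $S$ compare in the same way as those of the corresponding marks of $S'$, giving a bijection $h\mapsto h'$ from $H(S)$ to $H(S')$;
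\item $S_h\sim S'_{h'}$ for all $h\in H(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sink $NS$ determines $\bar f_\bullet=\nu_{P_S}$, and so all the objects $NA_i$. The singular maps of the $\bar f_i$ give the order of the marks. The sink $NS_h$ consists of two legs of $P_S$ and the maps~\eqref{eq:sigma}, in which $\bar e$ is a leg of $NA_i$ or the normalising map of one of its singular objects. So $NS=NS'$ implies all three conditions.

Conversely, assume them. By Proposition~\ref{prop:derived}(a), $P_S$ and $P_{S'}$ start at the same object and have the same cospans, so they are equal. The maps $\bar f_i$ and $\bar f_i'$ have equal sources and singular maps, and their regular slices are identities. Their singular slices $\sigma,\sigma'$ at a mark $(i,z)$ satisfy $\sigma\bar e=\sigma'\bar e$ for all $e\in c_z(A_i)^+$, by~\eqref{eq:sigma} and (E3). So $\sigma=\sigma'$ by Proposition~\ref{prop:derived}(c).
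\end{proof}

\begin{proposition}[Helly property]\label{prop:helly}
Globular sinks satisfy $S\sim S'$ if and only if $S|_J\sim S'|_J$ whenever $|J|\le2$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:factor}(c), $NS$ determines $N(S|_J)$, so equivalence passes to subsinks. For the converse we use induction on the dimension. In dimension $0$ we have $NS=S$. In positive dimension, (E1) and (E2) involve at most two indices at a time. By Lemma~\ref{lem:pairs} and (E3) for the sinks $S|_J$, corresponding small subsinks of $S_h$ and $S'_{h'}$ are equivalent. So (E3) holds by induction.
\end{proof}

\begin{theorem}\label{thm:word}
The word problem for full globular presentations of size $s$ can be solved in time $O(s^4)$.
\end{theorem}
\begin{proof}
We tabulate $\sim$ on pairs of small sinks of stored maps, by increasing dimension. For empty sinks we use $(\dagger)$. For the others we use Lemma~\ref{lem:compare}, testing (E3) on small subsinks by Proposition~\ref{prop:helly}. Once (E1) has been looked up, an entry with $\mu$ marks costs $O(1+\mu^2)$. For the entry $(f_1,f_2)\sim(f_1',f_2')$, condition (E1) gives
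\[\mu\le\min(|f_1|,|f_1'|)+\min(|f_2|,|f_2'|),\]
so the cost is $O(|f_1||f_1'||f_2||f_2'|)$. These costs sum to $O(s^4)$, and the smaller sinks cost less.
\end{proof}

\paragraph{Missing Diagonals.}
If the presentation is not full, derived sinks can contain exponentially many different composites of stored maps. Inequivalence is still witnessed by a single branch of the recursion. However, following a branch requires knowing that certain heights are \emph{inactive}, and this has no evident certificate. We work around this by using only certified inequivalences.

\begin{theorem}\label{thm:conp}
The word problem for globular presentations is coNP-complete.
\end{theorem}
\begin{proof}
Hardness is shown in Example~\ref{ex:conp}. Here we give certificates of inequivalence. By a \emph{stored cospan} we mean a sink $c_z(X)$ or $(\id_X,\id_X)$ with $X$ stored. By Lemma~\ref{lem:factor}(c), a height $z$ is inactive exactly when $c_z(X)$ is equivalent to the pair of identities on $X(\sing z)$.

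Let $\Gamma$ be a set of pairs of stored cospans, to be thought of as known inequivalences. An \emph{alignment} of stored objects $X,X'$ is an order-preserving partial bijection between their singular heights such that:
\begin{itemize}
\item if $z$ is matched with $z'$, then $(c_z(X),c_{z'}(X'))\notin\Gamma$;
\item if a height on either side is unmatched, the pair formed by its cospan and the identities on its singular object is not in $\Gamma$.
\end{itemize}
A pair $(z,z')$ is \emph{forced} if alignments exist and all of them contain it. Alignments are described by monotone paths in a grid with some edges removed. So their existence, and whether a pair is forced, can be decided in polynomial time.

A \emph{refutation} of a pair of small sinks $S,S'$ of dimension $0$ is the observation that $S\ne S'$. In positive dimension it is one of the following, where forced pairs are taken from the objects $A_i,A_i'$ for $i\in I^+$:
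\begin{enumerate}[label=(\arabic*)]
\item an index $i\in I^+$ such that $A_i,A_i'$ have no alignment;
\item an index $i\in I^+$ and a refutation of $A_i(\reg0),A_i'(\reg0)$;
\item two forced pairs whose images in $B$ and $B'$ compare differently;
\item two forced pairs, possibly equal, with common images $h$ in $B$ and $h'$ in $B'$; a choice of at most two among the legs at $h$ and the maps which these heights would contribute as marks; and a refutation of the chosen sink against its primed counterpart.
\end{enumerate}
All objects in a refutation are stored. Each map is a composite of stored maps, with at most one more factor at each descent. So refutations have polynomial size and can be checked in polynomial time. A certificate for $T\not\sim T'$ is a set $\Gamma$ together with refutations of $T,T'$ and of every member of $\Gamma$.

For soundness, we show by induction on the dimension that refuted pairs are inequivalent. Suppose $S\sim S'$ in dimension $k\ge1$. By induction, the members of $\Gamma$ of dimension $k-1$ are inequivalent. So the bijection $(\dagger)$ is an alignment of $A_i$ and $A_i'$, and every forced pair is a pair of corresponding marks. Now $(\dagger)$, Lemma~\ref{lem:compare} and the inductive hypothesis exclude all four cases.

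For completeness, let $\Gamma$ consist of all inequivalent pairs of stored cospans of equal dimension. An alignment must then match every active height with an active height having an equivalent cospan. Suppose $S\not\sim S'$. If (E1) fails, then (1) or (2) applies, by $(\dagger)$ and induction. Otherwise all pairs of corresponding marks are forced. A failure of (E2) then gives (3), and a failure of (E3) gives (4), by Proposition~\ref{prop:helly} and induction.
\end{proof}

\section{Beyond Globularity}\label{sec:general}

Without globularity, two incoming maps can collide and so retain a height which neither retains alone. We write $\iota X$ for the zigzag of length $0$ on $X$.

\begin{example}
Let $L_p$ be the $1$-diagram of length $p$ with all labels $1$. Let $B$ be the zigzag $L_3\to L_2\leftarrow L_3\to L_2\leftarrow L_3$ whose first two legs merge the heights $0,1$ and whose last two merge $1,2$. Let $B'$ have these cospans in the opposite order. For $i=0,1,2$, map $\iota(0\to1\leftarrow0)$ into $B$ and $B'$ by selecting height $i$ in each $L_3$. Any two of these maps collide in at most one cospan, and corresponding small subsinks are equivalent. But the whole sinks have $P_S=B\ne B'=P_{S'}$, so the Helly property fails.
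\end{example}

\paragraph{Pruning.}
Let $F:Q\to Z^m(\N)$ be a functor on a finite poset. A \emph{reduction} of $F$ is a natural transformation $G\to F$ consisting of degeneracies. Define $F^\flat(x)\to F(x)$ recursively as the relative normalisation of the maps $F^\flat(y)\to F(y)\to F(x)$ for $y<x$. Since degeneracies are monic, this is a reduction. By induction on $x$ it factors through every reduction $G$, and therefore $G^\flat=F^\flat$.

For $m\ge1$, let $\widetilde Q$ consist of the pairs $(x,a)$ with $a$ a height of $F(x)$. Put $(x,a)\le(y,b)$ if $x\le y$ and $F(x\le y)$ has a component from $a$ to $b$. By~\eqref{eq:components}, the components form a functor $\widetilde F:\widetilde Q\to Z^{m-1}(\N)$.

Call a singular element of $\widetilde Q$ \emph{live} if it lies above or equals a singular element whose cospan has a non-identity leg. To \emph{prune} $F$ is to delete the cospans at all other singular elements. Singular maps preserve liveness, so pruning gives a reduction, by Lemma~\ref{lem:factor}(b).

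\begin{lemma}\label{lem:prune}
If $(\widetilde F)^\flat=\widetilde F$, then pruning $F$ gives $F^\flat$.
\end{lemma}
\begin{proof}
Let $\delta:F^\flat\to F$ be the least reduction. For $(x,a)\le(y,b)$ and $f=F(x\le y)$, the map $f_{a,b}(\delta_x)_a$ is a component of $f\delta_x$. Since $f\delta_x$ factors through $\delta_y$, this component factors through $(\delta_y)_b$. So the maps $(\delta_x)_a$ form a reduction of $\widetilde F$, and must be identities. Thus each $\delta_x$ only inserts identity cospans. Its singular image contains every height with a non-identity leg, and by naturality every live height. By minimality it contains no others.
\end{proof}

Regard an $n$-diagram $T$ as a functor $F_0$ on a point, and define $F_k:Q_k\to Z^{n-k}(\N)$ by $F_{k+1}=\widetilde{F_k}$. A reduction of $F_k$ assembles into a degeneracy into $T$ which leaves $Q_0,\dots,Q_k$ unchanged. Since $F_n^\flat=F_n$, Lemma~\ref{lem:prune} gives the following.

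\begin{proposition}\label{prop:prune}
Pruning $F_{n-1},\dots,F_0$ in turn, updating the diagram each time, produces $NT$. The $(n-k)$-dimensional subdiagrams of $NT$ are exactly the values of $F_k^\flat$.
\end{proposition}

The second statement holds because deleting an identity cospan does not change the set of objects in a zigzag.

\begin{theorem}\label{thm:pspace}
The normal form of a presented $n$-diagram can be output using polynomial work space. The word problem is PSPACE-complete, and remains so for full presentations.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Written without sharing, $T$ is a term of length $2^{s^{O(1)}}$ which can be generated in polynomial space. Pruning does not lengthen this term. An element of $Q_k$ is a list of $k$ heights. The map $F_k(x\le y)$ is a composite of at most $k$ subterms, since taking a component adds at most one leg. So the order can be tested, and liveness decided by exhaustive search, in polynomial work space. Each pruning is therefore a polynomial-space transducer. We compose the $n$ transducers, recomputing intermediate symbols on demand. Two outputs can be compared in the same way.

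\emph{Gates.} For hardness we reduce from the truth of formulas
\[\forall x_1\exists y_1\cdots\forall x_m\exists y_m\;(\tau_0\vee\dots\vee\tau_c),\qquad m\ge1,\]
where each $\tau_i$ is a conjunction of literals. This problem is PSPACE-complete~\cite{SM}.

We use only the labels $0<1$. Let $\mathbf 1_0=1$, and let $\mathbf 1_j$ and $\mathbf 2_j$ be the zigzags of one and two identity cospans on $\mathbf 1_{j-1}$. Then $\mathbf 1_j$ is terminal, and each singular map into $\mathbf 2_j$ extends uniquely to a zigzag map. Put
\[V_0=\mathbf 1_1,\qquad V_j=(\mathbf 2_j\to\mathbf 1_j\leftarrow\mathbf 1_j),\qquad U_j=\iota^{m-j}V_j,\qquad W=\iota^m(0\to1\leftarrow0).\]
For $j\ge1$, a map $\iota X\to V_j$ amounts to a map $X\to\mathbf 2_j$. So there are exactly two maps $e_0,e_1:U_{j-1}\to U_j$, indexed by the heights of $\mathbf 2_j$, and exactly one map $U_i\to U_j$ for $i\le j-2$. There is also a unique map $W\to U_0$. The two maps $d^0,d^1:\iota\mathbf 1_j\to V_j$ are degeneracies by Lemma~\ref{lem:factor}(a). A map $\iota X\to V_j$ factors through $d^b$ exactly when the singular image of $X\to\mathbf 2_j$ lies in $\{b\}$.

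\emph{The diagrams.} Let $\Lambda$ be the poset $0<*>1$, and write elements of $Q=\Lambda^{c+2m}$ as $q=(u,x_1,y_1,\dots,x_m,y_m)$ with $u\in\Lambda^c$. Say that $u$ \emph{selects} $\tau_i$ if it begins with $1^i0$, or if $i=c$ and $u=1^c$. The \emph{level} of $q$ is $m+1-i$, where $i$ is least with $*\in\{x_i,y_i\}$, or $0$ if there is no such $i$. Level is monotone.

Put $F(q)=W$ if $q$ has level $0$ and $u$ selects a conjunction satisfied by the assignment in $q$. These elements form a downward closed set. For any other $q$, of level $j$, put $F(q)=U_j$. Let $q\le q'$ have levels $j\le j'$. If $F(q')=W$ we use the identity map. Otherwise we first apply $W\to U_0$ if $F(q)=W$. We follow this by the identity if $j'=j$, by $e_b$ with $b=x_{m-j}(q)$ if $j'=j+1$, and by the unique map if $j'\ge j+2$. This is functorial, because comparable elements of the same level $j<m$ have the same bit $x_{m-j}$.

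Define $F'$ by replacing $U_m$ with the terminal object $\mathbf 1_{m+1}$. A functor on a power of $\Lambda$ is an iterated cospan, so $F$ and $F'$ are the functors $F_{c+2m}$ of two diagrams $T$ and $T'$.

\emph{Size.} The \emph{state} of a prefix of $q$ records its length, the progress of the selection, whether the selected conjunction has been violated, the first pair $(x_i,y_i)$ containing a star, and the last two $x$-bits before that star or, failing one, the last two read. There are polynomially many states. The map between the subdiagrams at two comparable prefixes depends only on their states, and its components correspond to extending the prefixes. The remaining objects are $\iota^aV_j$, $\mathbf 1_j$, $\mathbf 2_j$, $\iota^a(0\to1\leftarrow0)$ and $0$, with at most three maps between any two. So a full presentation can be built in polynomial time.

\emph{Correctness.} For $q$ of level $j$, we have $F^\flat(q)=\iota^{m-j}X$ with $X$ of length $0$ or $1$. Call $q$ \emph{on} if the length is $1$. An element of level $0$ is on exactly when $F$ takes the value $W$ at or below it.

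For $q$ of level $j\ge1$, let $K(q)$ be the set of bits $x_{m-j+1}(q')$ of those $q'\le q$ which have level $j-1$ and are on. If $K(q)\subseteq\{b\}$, then by induction on $q$ the sink defining $F^\flat(q)$ factors through $\iota^{m-j}d^b$. Hence so does $F^\flat(q)\to F(q)$, and $q$ is not on. If $K(q)=\{0,1\}$, the first regular object of $X$ has length $2$ and the last has length at most $1$, so $q$ is on.

For an assignment $a$ to the first $m-j$ pairs, let $\psi(a)$ be the formula which remains, with $j$ pairs of quantifiers. By induction on $j$, if an element of level $j$ with initial assignment $a$ is on, then $\psi(a)$ is true; and if $\psi(a)$ is true, then $(*^c,a,*^{2j})$ is on. So the top element of $Q$ is on exactly when the whole formula is true.

If the formula is false, one bit $b$ satisfies $K(q)\subseteq\{b\}$ for all $q$ of level $m$. Let $G$ agree with $F^\flat$ below level $m$ and equal $\iota\mathbf 1_m$ at level $m$. It is a reduction of $F$ via $d^b$, and of $F'$ via the degeneracy $\iota\mathbf 1_m\to\mathbf 1_{m+1}$. So $T\sim T'$.

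If the formula is true, the top value of $F^\flat$ has length $1$ and has a regular object of length $2$. No such object has a degeneracy into a value of $F'$. So $T\not\sim T'$ by Proposition~\ref{prop:prune}. The theorem follows since PSPACE is closed under complement.
\end{proof}

\section{Examples}

We finish with the lower bounds for globular diagrams. They come from a method of making a prescribed tree of identities essential.

\paragraph{Trees.}
The only $0$-\emph{tree} is the label $O_0=1$. A $(k+1)$-tree is a zigzag
\[\langle B_1,\dots,B_p\rangle=(O_k\to B_1\leftarrow O_k\to\cdots\to B_p\leftarrow O_k)\]
of $k$-trees, and $O_{k+1}=\langle\,\rangle$. The legs are unique, since $O_k$ is initial among $k$-diagrams with all labels $1$. Maps between trees are globular. They are the level-preserving maps of planar rooted trees which are monotone on the children of each vertex.

Inclusions of subtrees are degeneracies, by Lemma~\ref{lem:factor}(a). In particular, $O\to B$ is the normalising map of a tree $B$. The relative normalisation of a non-empty sink of tree maps is the union of their images. Indeed, by Lemma~\ref{lem:factor}(c) we may assume that they are jointly surjective, and then by induction Proposition~\ref{prop:hrv}(b) deletes nothing.

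Let $g:X\to B$ be a globular map into a tree, where $X$ contains the label $0$. Then $NX$ also contains $0$, by Proposition~\ref{prop:prune}. We say that $g$ has \emph{support} $A$ if $p_{(g)}$ is the inclusion of a subtree $A\subseteq B$. In that case the diagram $T_g=(X\to B\leftarrow X)$, with both legs $g$, has normal form
\begin{equation}\label{eq:Tg}
NT_g=(NX\to A\leftarrow NX).
\end{equation}
Given such maps $g_j:X_j\to B_j$ for $1\le j\le p$, let $Y$ be the concatenation of the zigzags $O\to B_j\leftarrow X_j\to B_j\leftarrow O$. Let
\[\beta(g_1,\dots,g_p):Y\to\langle B_1,\dots,B_p\rangle\]
be the map with identity slices which merges the two copies of each $B_j$.

\begin{lemma}\label{lem:support}
\leavevmode
\begin{enumerate}
\item If $g$ has support $A$ and $t:B\to B'$ is a tree map, then $tg$ has support $t(A)$.
\item If each $g_j$ has support $A_j$, then $\beta(g_1,\dots,g_p)$ has support $\langle A_1,\dots,A_p\rangle$, and $NY$ is the concatenation of the zigzags $O\to A_j\leftarrow NX_j\to A_j\leftarrow O$.
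\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the map $t\nu_B=\nu_{B'}$ factors through every degeneracy into $B'$. So by Proposition~\ref{prop:derived}(b), $tg\nu$ factors through the same degeneracies as the tree map $tp_{(g)}$, whose image is $t(A)$.

For (b), the cospan $O\to B_j\leftarrow X_j$ has normal form $O\to A_j\leftarrow NX_j$, and is active since $NX_j$ contains $0$. This describes $NY$. Now apply Proposition~\ref{prop:hrv}(b) to $NY\to\langle B_1,\dots,B_p\rangle$, whose singular map is surjective and whose singular slices are the inclusions $A_j\subseteq B_j$.
\end{proof}

For a $k$-tree $A$ with all leaves at depth $k$, define $g_A:X_A\to A$ to be $0\to1$ if $k=0$, and $\beta(g_{A_1},\dots,g_{A_p})$ if $A=\langle A_1,\dots,A_p\rangle$. By Lemma~\ref{lem:support}(b), $X_A$ is normal and $g_A$ has support $A$.

For a tree map $t:A\to B$, each component of $tg_A$ is a singular slice $t':A'\to B'$ of $t$, a composite $t'g_{A'}$, or a map out of $O$. So a full presentation of $t$ yields one of $T_{tg_A}$ which is larger by at most a constant factor.

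\begin{example}[Large normal forms]\label{ex:blowup}
Let $E_i$ be the $1$-tree with $i$ leaves. Let $B$ be the complete binary tree of depth $m$ with $\langle E_1,\dots,E_m\rangle$ attached at each leaf $w\in\{0,1\}^m$. Let $A_i\subseteq B$ be spanned by the copies of $E_i$ at those $w$ with $w_i=1$. The inclusions give a map
\[t:A=\langle A_1,\dots,A_m\rangle\to\langle B\rangle,\]
and $T_{tg_A}$ has a full presentation of size $O(m^2)$. By Lemma~\ref{lem:support}(a) and~\eqref{eq:Tg}, its normal form contains $t(A)$. It therefore contains the $2^m-1$ distinct subdiagrams $\langle E_i:w_i=1\rangle$ for $w\ne0$.
\end{example}

\begin{example}[Recognising normal forms]\label{ex:normal}
Take a disjunction of satisfiable conjunctions $\tau_1,\dots,\tau_c$ in $m$ variables. Let $B$ be the complete binary tree of depth $m$, and let $A_i$ be spanned by the assignments satisfying $\tau_i$. Form $t:A\to\langle B\rangle$ as before. Then $T=T_{tg_A}$ has a full presentation of polynomial size, and is normal exactly when $t$ is surjective, that is, when the disjunction is a tautology. So deciding normality is coNP-hard in the setting of Theorem~\ref{thm:word}.

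Suppose some algorithm output a presentation of $NT$ in time polynomial in $s$ and the least size of such a presentation. It would halt in polynomial time whenever $NT=T$. Equality of presented diagrams can be tested by merging equal records from dimension $0$ upwards. Running the algorithm with a time limit would therefore decide tautology, giving $\mathrm P=\mathrm{NP}$.
\end{example}

\begin{example}[Satisfiability]\label{ex:conp}
Take clauses $\gamma_1,\dots,\gamma_c$ in $m$ variables. Let $B_0$ be the complete binary tree of depth $m+1$, and put $B_i=\langle B_{i-1}\rangle$. We name the leaves of each $B_i$ by pairs $(w,b)\in\{0,1\}^m\times\{0,1\}$. For a clause $\gamma$, let $t_\gamma:B_i\to B_i$ send $(w,1)$ to $(w,0)$ when $w$ falsifies $\gamma$, and fix all other vertices. It has at most two distinct iterated singular slices in each dimension. Put
\[g_0=g_{B_0},\qquad g_i=t_{\gamma_i}\,\beta(g_{i-1}),\qquad g'=t_\emptyset\,g_c,\]
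where $\emptyset$ is the empty clause. The slices of these maps are tree maps, and $g_{i-1}$ enters only as a leg of the source of $g_i$. So $T_{g_c}$ and $T_{g'}$ have a presentation of polynomial size, which need not be full.

By Lemma~\ref{lem:support}, the leaves of the support of $g_c$ are all the $(w,0)$, and those $(w,1)$ for which $w$ satisfies every clause. If there is no such $w$, then $t_\emptyset$ fixes this support, so $g'\nu=g_c\nu$ and $T_{g_c}\sim T_{g'}$. Otherwise the two supports have different numbers of leaves, and $T_{g_c}\not\sim T_{g'}$ by~\eqref{eq:Tg}. This completes the proof of Theorem~\ref{thm:conp}.
\end{example}

\paragraph{Type Checking.}
These examples can be made valid for the type checker sketched in~\cite[Section~7]{HRV}. Take the signature with one $0$-cell and two $2$-cells $x,y$ on its identity. Let $\Phi:\{0<1\}\to Z^2(\N)$ select the first leg of the Eckmann--Hilton move, from the vertical composite of $x$ and $y$ to their horizontal composite. Applying $\Phi$ to the labels of a diagram preserves globularity, and changes the size of a presentation, full or not, by a constant.

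The two values of $\Phi$ are normal and distinct. In Proposition~\ref{prop:prune} the first two prunings therefore do nothing, and the others delete the same heights as before. So applying $\Phi$ is injective and commutes with normalisation.

Each piece examined by the type checker arises from a diagram with labels $0,1$ by replacing $1$ with one generator, and $0$ with that generator padded by an identity cospan. The constant functor at the generator is a reduction, and pruning then deletes every remaining height. So each piece normalises to an iterated identity on $x$ or $y$, and the diagram type checks.

\end{document}
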